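\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Sc}{\mathscr S}
\newcommand{\bL}{\mathbf L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title[A singular crossing point]{A microlocal Cauchy problem through a singular crossing point of Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $2\times2$ semiclassical systems on the line near a common zero of the diagonal symbols $p_1,p_2$, which is allowed to be a critical point. Higuchi, Louatron and Taira solved the microlocal Cauchy problem when both symbols are of principal type. We prove existence, uniqueness and an explicit connection formula whenever $p_1p_2$ has a simple (ADE) singularity. A coupling of size $h$ then produces transitions of order $h^{2/(\mathsf c+2)}$, where $\mathsf c$ is the Coxeter number. Among isolated crossings, the simple ones are exactly those for which the problem stays well posed for all couplings of size $h^\theta$, for some $\theta<1$. The proof uses a quasi-homogeneous rescaling and a scattering problem for an ordinary differential operator.
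\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Our subject is the behavior, near the origin of $T^*\Rr=\Rr^2$, of the solutions of
\begin{equation}\label{eq:main}
\mathscr Pu\equiv0\quad\text{microlocally (m.l.) on }\Omega,\qquad
\mathscr P=\begin{pmatrix}P_1&\varepsilon Q_1\\ \varepsilon Q_2&P_2\end{pmatrix},
\end{equation}
where
\begin{itemize}
\item $\Omega$ is a sufficiently small disc centered at the origin;
\item $P_j$ and $Q_j$ are the semiclassical Weyl quantizations of $h$-independent symbols $p_j,q_j\in C_b^\infty(\Rr^2)$, with $p_j$ real and $p_j(0)=0$;
\item $\varepsilon=\varepsilon(h)\in[0,h^{1/2}]$, the main case being $\varepsilon=h$.
\end{itemize}
Higuchi, Louatron and Taira \cite{HLT} took $\varepsilon=h$ and assumed that $dp_1(0)\ne0$, $dp_2(0)\neq0$, and that the curves $\Lambda_j=\{p_j=0\}$ have a contact of finite order $m$. They showed that the incoming data determine a unique solution, and they computed the transition amplitudes, which are of order $h^{1/(m+1)}$. We replace their hypotheses by a weaker one, under which the origin may be a fixed point of the flows and the $\Lambda_j$ may be singular.

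\begin{condition}[Isolated crossing]\label{C:iso}
The function $f:=p_1p_2$ has finite Milnor number at $0$, and $0$ is not an isolated point of $\Lambda_1\cup\Lambda_2$.
\end{condition}

The set $(\Lambda_1\cup\Lambda_2)\cap\Omega\setminus\{0\}$ is then a finite union of smooth arcs, the \emph{half-branches}. Each lies in exactly one $\Lambda_j$, and is incoming or outgoing for the flow of $H_{p_j}=\partial_\xi p_j\partial_x-\partial_xp_j\partial_\xi$. We write $\cG_j^\inc$, $\cG_j^\out$ for the corresponding sets and put $\cG^\bullet=\cG_1^\bullet\cup\cG_2^\bullet$. On a half-branch $\gamma$, every solution is a multiple $\alpha_\gamma w_\gamma$ of one WKB solution $w_\gamma$ (Section~\ref{S:away}). We call the microlocal Cauchy problem \textbf{well posed} if the following two statements hold.
\begin{itemize}
\item (Uniqueness) A tempered solution of \eqref{eq:main} which vanishes microlocally at one point of each incoming half-branch vanishes microlocally on $\Omega$.
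\item (Existence) Every polynomially bounded family $(\alpha_\gamma)_{\gamma\in\cG^\inc}$ comes from a tempered solution of \eqref{eq:main}.
\end{itemize}
In that case the \textbf{transfer matrix} $T:(\alpha_\gamma)_{\gamma\in\cG^\inc}\mapsto(\alpha_\gamma)_{\gamma\in\cG^\out}$ is defined modulo $O(h^\infty)$.

\underline{\textbf{Problem 1}}: For which crossings and couplings is the problem well posed?

\underline{\textbf{Problem 2}}: How does the coupling enter $T$?

Given weights $a,b>0$ with $a+b=1$, the monomial $x^i\xi^k$ has weight $ia+kb$. The \emph{weighted order} of a function is the least weight occurring in its Taylor series at $0$. The singularity of $f$ is \emph{simple} if it is of type $A$, $D$ or $E$ in Arnold's classification \cite{AGV}. By Proposition~\ref{P:class}, this happens if and only if, up to exchanging the indices, there are symplectic coordinates in which
\begin{equation}\label{eq:nf}
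p_2=\xi,\qquad p_1=p_1^0+\text{terms of higher weight},\qquad p_1^0=c\,x^m+c'x^l\xi^k,\quad cc'\ne0,
\end{equation}
with $p_1^0$ and $(a,b)$ as follows:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|c|c}
\text{type of }f&p_1^0&&(a,b)&\kappa\\ \hline
A_{2m-1}&cx^m+c'\xi&(m\ge1)&(1,m)/(m+1)&1/(m+1)\\
D_{k+2}&cx^2+c'\xi^k&(k\ge2)&(k,2)/(k+2)&1/(k+2)\\
D_{2m}&cx^m+c'x\xi&(m\ge3)&(1,m-1)/m&1/(2m)\\
E_7&cx^3+c'\xi^2&&(2,3)/5&1/10
\end{array}
\end{equation}
The first row is the setting of \cite{HLT}. In the other rows $dp_1(0)=0$. In every row $\kappa=2/(\mathsf c+2)$, where $\mathsf c$ is the Coxeter number. We put $\ell_h=\log(1/h)$ for the type $A_1$, and $\ell_h=1$ otherwise.

Our first theorem concerns Problem~1. In it, ``uniqueness fails'' means that it fails for $q_1=1$ and one of the two constants $q_2=\pm i$.

\begin{thm}[Existence and uniqueness]\label{T:WP}
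Assume Condition~\ref{C:iso}.

\noindent$(i)$ Let $f$ be simple. For all $q_1,q_2$ there is $\mu_0>0$ such that the problem is well posed whenever $\varepsilon\le\mu_0h^{1-\kappa}/\ell_h$ for small $h$. In particular, it is well posed for $\varepsilon=h$.

\noindent$(ii)$ Let $f$ be simple. Uniqueness fails for $\varepsilon=h^\theta$ if $1/2<\theta<1-\kappa$.

\noindent$(iii)$ Let $f$ be non-simple. Uniqueness fails for $\varepsilon=h^\theta$ for every $\theta\in(1/2,1)$. It also fails for $\varepsilon=h$ if $f$ has weighted order $>2$ for some symplectic coordinates and weights, for instance if $f$ vanishes to order five.
\end{thm}

Thus $f$ is simple if and only if there is $\theta\in(1/2,1)$ such that the problem with $\varepsilon=h^\theta$ is well posed for all $q_1,q_2$.

For Problem~2 we work in the coordinates \eqref{eq:nf}, after the unitary conjugation of Section~\ref{S:semi}, and we use WKB solutions of unit flux.

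\begin{definition}\label{D:norm}
Let $\gamma\subset\Lambda_j$ be a half-branch of the form $\xi=\psi(x)$ with $\psi=O(|x|^{b/a})$. The solution $w_\gamma$ is \textbf{normalized} if its $j$-th component on $\gamma$ is
\begin{equation}\label{eq:wave}
|\partial_\xi p_j(x,\psi(x))|^{-1/2}\exp\Big(\frac ih\int_0^x\psi\Big)
\end{equation}
times a factor $1+O(h+\varepsilon^2/h)$. For the other half-branches we require the same after a semiclassical Fourier transform.
\end{definition}

Consider the ordinary differential equation $(p_1^0)^w(X,D_X)e=0$. A solution $e\in\Sc'(\Rr)$ has an amplitude on each half-branch of $\{p_1^0=0\}$, namely the coefficient at infinity of the wave \eqref{eq:wave} formed with $p_1^0$ and $h=1$. Let $e_\gamma$ be the solution with amplitude $1$ on $\gamma$ and $0$ on the other half-branches of the same orientation. It exists and is unique by Proposition~\ref{P:inv}. Define a column vector and a row vector by improper integrals:
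\[
\omega_1=\Big(\int_\Rr\overline{e_\gamma}\,dX\Big)_{\gamma\in\cG_1^\out},\qquad
\omega_2=\Big(\int_\Rr e_\gamma\,dX\Big)_{\gamma\in\cG_1^\inc}.
\]

\begin{thm}[Connection formula]\label{T:CF}
In the situation of Theorem~\ref{T:WP}\,$(i)$, put $\mu=\varepsilon h^{\kappa-1}$. For normalized solutions,
\begin{equation}\label{eq:CF}
T=\begin{pmatrix}T_1&0\\0&1\end{pmatrix}
-i\mu\begin{pmatrix}0&q_1(0)\,\omega_1\\ q_2(0)\,\omega_2&0\end{pmatrix}
+O\big(\mu^2\ell_h+\mu h^\kappa+h\big).
\end{equation}
For $\varepsilon=h$ one has $\mu=h^\kappa$, and the remainder is $O(h^{2\kappa}\ell_h)$. Here $T_1$ is the transfer matrix of the scalar operator $P_1$. It differs by $O(h^\kappa)$ from the unitary scattering matrix of $(p_1^0)^w(X,D_X)$.

If $\Lambda_1\cap\Omega\ne\{0\}$, then
\begin{equation}\label{eq:omega}
|\omega_1|^2=|\omega_2|^2=|c|^{-1}\,|c/c'|^{\frac{m-1}{m+k-l}}\;W,
\end{equation}
where $W>0$ is given in the four rows of \eqref{eq:table}, respectively, by
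\begin{align*}
W&=4\kappa^{-2\kappa}\,\Gamma(1+\kappa)^2\times\begin{cases}1&(m\text{ odd}),\\ \cos^2(\pi\kappa/2)&(m\text{ even}),\end{cases}\\
W&=\frac{\pi^2\kappa^{1-2\kappa}}{\Gamma(1-\kappa)^2}\times\begin{cases}\cos^{-2}(\pi\kappa/2)&(k\text{ odd}),\\ 2&(k\text{ even}),\end{cases}\\
W&=2m^{2\kappa-2}\,\Gamma(\kappa)^2,\\
W&=\tfrac8\pi\,5^{-9/5}\big(\Gamma(\tfrac15)\Gamma(\tfrac25)\sin\tfrac\pi5\cos\tfrac\pi{10}\big)^2 .
\end{align*}
\end{thm}

\begin{rmk}
In the first row $T_1=1+O(h)$. For $\varepsilon=h$ we then recover the formula of \cite{HLT} with the same remainder. The solutions used there are ours multiplied by $|dp_j(0)|^{1/2}$, up to phases.
\end{rmk}

\begin{rmk}\label{R:border}
For $\varepsilon=h$ exactly, Theorem~\ref{T:WP} leaves out the non-simple singularities whose weighted order never exceeds $2$. We do not decide whether some coupling of size $h$ always destroys uniqueness for them. The smallness of the transitions can already fail in this class, even for self-adjoint systems. For $p_1=\xi^2-x^4$, $p_2=\xi$, $\varepsilon=h$ and a small constant $q_1=q_2>0$, the problem is well posed and the off-diagonal blocks of $T$ do not tend to zero (Section~\ref{S:comp}).
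\end{rmk}

\subsection{Motivations and context}

Transfer matrices at crossings are the local input in quantization rules for eigenvalues and resonances of coupled Schr\"odinger operators. Transversal crossings of regular curves are treated by normal forms in \cite{CLP,CdV1}. Tangential ones appear in \cite{FMW,AFH} for Schr\"odinger operators and in \cite{HLT} for general symbols. For first order differential systems, the role of the coupling size $h^{m/(m+1)}$, which is our $h^{1-\kappa}$ in the first row, is known from \cite{Hi,HW}. Kawamura \cite{Ka} proved a propagation theorem for non-self-adjoint systems under a microhyperbolicity condition. For a diagonal principal symbol, that condition again forces $dp_j(0)\ne0$.

Fixed points have been studied for scalar operators. Saddles are treated in \cite{HS,CP} and, in any dimension, in \cite{BFRZ}. Degenerate singular points of plane curves are treated in \cite{CdV2}. We know of no earlier connection formula for a coupled system of the form \eqref{eq:main} at such a point.

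The following heuristic explains the answer. In a box of sides $h^a$ and $h^b$, which has area $h$, the determinant $p_1p_2-\varepsilon^2q_1q_2$ has terms of sizes $h^d$ and $\varepsilon^2$, where $d$ is the weighted order of $f$. The effective coupling is therefore $\varepsilon h^{-d/2}$, and for $\varepsilon=h$ it is small when $d<2$. The same inequality singles out the simple singularities, and produces the Coxeter number, in the theory of oscillatory integrals \cite{Ar,Du}.

Our treatment of the rescaled problem follows the pattern of scattering theory with radial points and a boundary pairing \cite{Me}. The counterexamples are WKB solutions with a complex phase, in the spirit of the quasimodes of \cite{Da}.

\subsection{An example: coupled Schr\"odinger operators}

Let $p_j=\xi^2+V_j(x)$ near the origin, with
\[
V_1(x)=-vx^k+O(x^{k+1}),\qquad V_2(x)=Fx+O(x^2),\qquad v>0,\quad F\neq0,\quad k\ge2 .
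\]
Let $\varepsilon=h$ and $q_1=q_2=q$ be real. The second potential thus crosses the first at a barrier top ($k$ even) or at a stationary inflection point ($k$ odd). Take $p_2$ as the new momentum, and the time from $\{\xi=0\}$ along $H_{p_2}$ as the new position. We obtain the second row of \eqref{eq:table}, with $c=F^2$ and $c'=-vF^{-k}$. By Theorem~\ref{T:CF}, a wave arriving along $\Lambda_2$ leaves along $\Lambda_1$ with probability
\[
W\,|F|^{-1}v^{-\frac1{k+2}}\,q(0)^2\,h^{\frac2{k+2}}+O\big(h^{\frac3{k+2}}\big).
\]
At a non-degenerate barrier top this is of order $h^{1/2}$, whereas a transversal crossing gives $h$.

\subsection{Notation}

We write $D=-i\partial$, and $\Sc$, $\Sc'$ for the Schwartz space and its dual, with values in $\Cc$ or $\Cc^2$. We put $\|v\|_N=\sum_{i+k\le N}\|X^iD^kv\|_{L^2}$. The product $\langle\cdot,\cdot\rangle$ is linear in the first variable. A family is $O(\eta)$ in a topological vector space if its quotient by $\eta$ is bounded there.

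\section{Preliminaries}

\subsection{Microlocal solutions and changes of coordinates}\label{S:semi}

We use the semiclassical calculus of \cite{Zw}. A family $u\in L^2$ is tempered if $\|u\|=O(h^{-N})$ for some $N$. It vanishes m.l.\ on an open set $V$ if $\chi^w(x,hD)u=O(h^\infty)$ for all $\chi\in C_c^\infty(V)$.

A germ of symplectomorphism $\varkappa$ fixing $0$ is the germ of the time-one map of a compactly supported, time-dependent Hamiltonian. The propagator $U$ of the Weyl quantization of this Hamiltonian is unitary. Egorov's theorem for Weyl symbols gives $U^*\varphi^wU=(\varphi\circ\varkappa+O(h^2))^w$; see \cite[Chapter 11]{Zw}. In any symplectic coordinates we may therefore assume that
\begin{equation}\label{eq:egorov}
P_j=(p_j+h^2g_j)^w(x,hD),\qquad Q_j=(q_j+h^2g_j')^w(x,hD),
\end{equation}
with $g_j,g_j'$ bounded in $C_b^\infty$ and $g_j$ real.

\subsection{Solutions away from the crossing point}\label{S:away}

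A germ of finite Milnor number is a polynomial in suitable smooth coordinates \cite{AGV}. Hence, under Condition~\ref{C:iso}, there are finitely many half-branches, each has a smooth parametrization which is not flat at the origin, and
\begin{equation}\label{eq:loj}
|df(x,\xi)|\ge C^{-1}|(x,\xi)|^{C}\quad\text{near }0 .
\end{equation}
In particular, on a half-branch exactly one $p_j$ vanishes, and $dp_j\ne0$. The field $H_{p_j}$ keeps $\{p_j>0\}$ on a fixed side, so incoming and outgoing half-branches of $\Lambda_j$ alternate around the origin. Thus $\cG^\out\neq\emptyset$.

Solutions vanish m.l.\ outside $\Lambda_1\cup\Lambda_2$ by ellipticity. Near $\gamma\subset\Lambda_1$, the system is equivalent to
\[
u_2\equiv-\varepsilon P_2^{-1}Q_2u_1,\qquad (P_1-\varepsilon^2Q_1P_2^{-1}Q_2)u_1\equiv0 .
\]
As $\varepsilon^2\le h$, the last operator is of real principal type, and is locally conjugate to $hD$ \cite[Theorem 12.3]{Zw}. Its solutions on $\gamma$ are thus the multiples of one WKB state. The same holds on $\Lambda_2$.

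\subsection{A quasi-homogeneous calculus}

Fix weights $(a,b)$. For $z=(X,\Xi)$ let $\langle z\rangle=1+|X|^{1/a}+|\Xi|^{1/b}$, and let $S^s$ be the class of symbols with
\[
|\partial_X^i\partial_\Xi^k\varphi|\le C_{ik}\langle z\rangle^{s-ia-kb}.
\]
These are the classes of the H\"ormander metric $\langle z\rangle^{-2a}dX^2+\langle z\rangle^{-2b}d\Xi^2$, and we use the calculus of \cite[\S\S18.4--18.6]{Ho} with $h=1$. The operators act on $\Sc$ and $\Sc'$, and those of order $-\infty$ map $\Sc'$ to $\Sc$. Each term of the expansion $\varphi\#\varphi'\sim\varphi\varphi'+\frac1{2i}\{\varphi,\varphi'\}+\cdots$ gains one order.

A \emph{cone} is a subset of $\Rr^2\setminus\{0\}$ invariant under the dilations $z\mapsto(\rho^aX,\rho^b\Xi)$, $\rho>0$. Statements about symbols in a cone concern large $z$ only. We write $A\equiv B$ in a cone if the symbol of $A-B$ is of order $-\infty$ there. An operator which is elliptic in a cone has a parametrix there.

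For a closed cone $\Gamma$, let $\Sc'_\Gamma$ be the space of $u\in\Sc'$ such that $\varphi^wu\in\Sc$ whenever $\varphi\in S^0$ vanishes in a conic neighborhood of $\Gamma$. It carries the topology induced by these maps and by $\Sc'$. If $\Gamma\cap\Gamma'=\emptyset$, take a real $\varphi\in S^0$ equal to $0$ near $\Gamma$ and to $1$ near $\Gamma'$. Then
\begin{equation}\label{eq:pair}
\langle u,u'\rangle:=\langle\varphi^wu,u'\rangle+\langle u,(1-\varphi^w)u'\rangle
\end{equation}
extends the inner product to $\Sc'_\Gamma\times\Sc'_{\Gamma'}$, and it is bounded on bounded sets.

\subsection{Outline of the proofs}

Section~\ref{S:red} derives the table \eqref{eq:table} and turns \eqref{eq:main} into a global system on the line. Section~\ref{S:reduced} solves the scattering problem for that system, uniformly in the parameters. Section~\ref{S:corr} deduces Theorem~\ref{T:WP}\,$(i)$ and Theorem~\ref{T:CF}. Section~\ref{S:fail} proves the rest of Theorem~\ref{T:WP}.

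\section{Reduction to a quasi-homogeneous model}\label{S:red}

\begin{prop}\label{P:class}
Assume Condition~\ref{C:iso}. If $f$ is simple, then \eqref{eq:nf} holds with a row of \eqref{eq:table}, in suitable symplectic coordinates and up to exchanging the indices, and conversely. If $f$ is not simple, it has weighted order $\ge2$ for suitable symplectic coordinates and weights.
\end{prop}

\begin{proof}
If $f$ vanishes to order four, it has weighted order $\geq 2$ for $a=b=1/2$. Otherwise one factor, say $p_2$, has non-zero differential, and $p_1$ vanishes to order at most two. By Darboux's theorem we may take $p_2=\xi$. By \eqref{eq:loj}, $p_1(x,0)$ vanishes to a finite order $m$.

If $dp_1(0)\neq0$, we get the first row. (For $m=1$, a linear shear $x\mapsto x+\xi$ makes $c'\ne0$ if necessary.) Suppose now that $dp_1(0)=0$.

If $m=2$, the equation $\partial_xp_1=0$ defines a curve $x=g(\xi)$. After the symplectic shear $x\mapsto x+g(\xi)$ we have $p_1=x^2E(x,\xi)+V(\xi)$ with $E(0)\neq0$. By \eqref{eq:loj}, $V$ vanishes to a finite order $k\ge2$. This is the second row.

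If $m\ge3$ and the coefficient of $x\xi$ in $p_1$ is non-zero, we get the third row. If it is zero, the coefficient of $\xi^2$ is not. Then $m=3$ gives the fourth row, while for $m\ge4$ the function $f$ has weighted order $2$ for $(a,b)=(1/3,2/3)$.

It remains to quote Arnold's classification \cite[Part II]{AGV}. In the four rows, $f$ is semi-quasi-homogeneous with principal part $\xi p_1^0$, and so has the indicated simple type. A germ with zero $3$-jet, or of weighted order $\ge2$ for $(1/3,2/3)$, is not simple.
\end{proof}

Sections~\ref{S:reduced} and \ref{S:transfer} use only the following properties.

\begin{condition}\label{C:qh}
There are symplectic coordinates, weights $(a,b)$, a number $0<\nu\le\min(a,b)$, and real quasi-homogeneous polynomials $p_j^0$ of degrees $d_j>0$, such that:
\begin{itemize}
\item[(a)] $p_j-p_j^0$ has weighted order $\ge d_j+\nu$, and $d:=d_1+d_2\in[1,2]$;
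\item[(b)] $p_1^0p_2^0$ has non-zero differential at its real zeros other than $0$;
\item[(c)] $(p_j^0)^w(X,D_X)$ is injective on $\Sc$ for $j=1,2$.
\end{itemize}
\end{condition}

\begin{lemma}\label{L:table}
Each row of \eqref{eq:table} satisfies Condition~\ref{C:qh} with $\nu=\kappa=1-d/2$. One has $d=1$ only for the type $A_1$.
\end{lemma}

\begin{proof}
The weights $a,b$ are integer multiples of $\kappa$, and $d=ma+b=2-2\kappa$. This gives (a), and (b) is clear. As for (c), the null solutions of $D$ and of $cX^m+c'D$ have constant modulus. In the third row their modulus is a multiple of $|X|^{-1/2}$ on each half-line.

In the fourth row, and in the second after a Fourier transform, the equation reads $-y''=\beta Y^ny$ with $\beta\ne0$ real. On a half-line where $\beta Y^n>0$, the non-zero solutions oscillate with amplitude $\asymp|Y|^{-n/4}$. If there is no such half-line, an integration by parts excludes non-zero solutions in $\Sc$.
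\end{proof}

Assume Condition~\ref{C:qh}, and let $\ell_h=\log(1/h)$ if $d=1$ and $\ell_h=1$ otherwise. Choose a real $\chi_0\in C_c^\infty(\Rr^2)$ equal to $1$ near $0$ and a small $\delta>0$. Set $\chi=\chi_0(x/\delta^a,\xi/\delta^b)$ and $\tilde p_j=p_j^0+\chi\,(p_j-p_j^0)$. Write $\varphi^{[h]}(X,\Xi)=\varphi(h^aX,h^b\Xi)$, and define
\begin{gather*}
l_j=h^{-d_j}\tilde p_j^{[h]},\qquad r_j=\big(\chi\,(q_j+h^2g_j')\big)^{[h]},\\
L_j=\big(l_j+h^{2-d_j}(\chi g_j)^{[h]}\big)^w(X,D_X),\qquad R_j=r_j^w(X,D_X).
\end{gather*}
In the region where $\chi=1$, the substitution
\begin{equation}\label{eq:scale}
u_j(x)=h^{(b-d_j)/2}\,\tilde u_j(x/h^a)
\end{equation}
transforms \eqref{eq:main} into the \emph{reduced equation} $\bL\tilde u\equiv0$, where
\[
\bL=\begin{pmatrix}L_1&\mu R_1\\ \mu R_2&L_2\end{pmatrix},\qquad \mu=\varepsilon h^{-d/2}.
\]

We regard $t=(h,\mu)$, with $0<h\le\delta$ and $0\le\mu\le1/\ell_h$, as a parameter, and we put $\eta=h^\nu+\mu$. We add the value $t=0$, for which $\eta=\mu=0$, $l_j=p_j^0$, $L_j=l_j^w$ and $r_j=q_j(0)$. Let $\Sigma^s$ be the class of families $\varphi_t$ which are bounded in $S^s$ and satisfy
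\[
\varphi_t=\varphi_0+O(\eta)\quad\text{in }S^{s+\nu}.
\]
These classes are stable under products, composition, inversion of elliptic symbols and asymptotic summation.

On the support of $\chi^{[h]}$ we have $h\langle z\rangle\le C\delta$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
|\partial_X^i\partial_\Xi^k(l_j-p_j^0)|\le C_{ik}\min(\delta,h\langle z\rangle)^\nu\langle z\rangle^{d_j-ia-kb},
\end{equation}
with constants independent of $\delta$. Hence $l_j\in\Sigma^{d_j}$. Likewise $r_j\in\Sigma^0$. Since $2-d_j\ge d_{3-j}\ge\nu$, the symbol of $L_j$ equals $l_j$ modulo $\Sigma^{d_j-2}$.

Choose narrow, pairwise disjoint, closed conic neighborhoods $\Gamma_\gamma$ of the half-branches $\gamma$ of $\{p_1^0p_2^0=0\}$. Fix $\delta$ small. By (b) and the implicit function theorem, $\{\tilde p_j=0\}\setminus\{0\}$ then consists of one curve inside each cone attached to $p_j^0$, and $l_j$ is uniformly elliptic outside these cones. This identifies the half-branches of $p_j$, $l_j$ and $p_j^0$, with their orientations.

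\section{The connection formula for the reduced equation}\label{S:reduced}

All estimates in this section are uniform in $t$. We describe the constructions for a half-branch of $\{p_1^0=0\}$ lying in $\{X>0\}$. The other cases follow by exchanging the indices, by reflection, or by a Fourier transform. The corresponding zeros of $l_1$ form a graph $\Xi=\lambda_0(X)$. Put
\[
\mathsf v(X)=\partial_\Xi l_1(X,\lambda_0(X)).
\]
By (b) and Euler's identity, $|\mathsf v|\asymp X^{(d_1-b)/a}$.

In a small conic neighborhood $\Gamma$ of $\Gamma_\gamma$ we have $X\asymp\langle z\rangle^a$. Functions of $X\ge1$ with symbolic behavior are therefore symbols in $\Gamma$, and $\lambda_0\in\Sigma^b$.

\subsection{WKB solutions}

\begin{lemma}\label{L:WKB}
There are $\lambda_*(X)$, an operator $Z$ with symbol in $\Sigma^{-d_2}$, and a function $w_\gamma={}^t(y_\gamma,\mu Zy_\gamma)$ with the following properties.

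\noindent$(i)$ The function $y_\gamma$ is supported in $X>0$, and for $X\ge1$
\begin{equation}\label{eq:y}
y_\gamma(X)=|\mathsf v(X)|^{-1/2}\exp\Big(i\int_0^X\lambda_0-i\int_X^\infty\lambda_*\Big).
\end{equation}
The last integral converges absolutely and is bounded. It is $O(h+\mu^2h^{d-1})$ for $X\asymp h^{-a}$.

\noindent$(ii)$ $y_{\gamma,t}=y_{\gamma,0}+O(\eta)$ in $\Sc'_{\Gamma_\gamma}$, and $\bL_tw_{\gamma,t}=\bL_0w_{\gamma,0}+O(\eta)$ in $\Sc$.
\end{lemma}

\begin{proof}
Let $G$ be a parametrix of $L_2$ in $\Gamma$. Put $Z=-GR_2$ and $K=L_1-\mu^2R_1GR_2$. In $\Gamma$, the symbol of $K$ is $l_1-\mu^2r_1r_2/l_2$ modulo $\Sigma^{d_1-2}$. We first show that
\begin{equation}\label{eq:fact}
K\equiv E\,(D_X-\lambda(X))\quad\text{in }\Gamma,
\end{equation}
with $E$ elliptic of order $d_1-b$.

Start with $\lambda=\lambda_0$ and $E=E_0^w$, where $E_0=l_1/(\Xi-\lambda_0)$. Note that $E_0(X,\lambda_0)=\mathsf v$. Suppose that \eqref{eq:fact} holds up to a remainder $\varphi\in\Sigma^{d_1-n}$ with $n\ge1$. Taylor's formula in $\Xi$ gives
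\[
\varphi=E_0\,\varphi(X,\lambda_0)/\mathsf v+\varphi_1\,(\Xi-\lambda_0),\qquad \varphi_1\in\Sigma^{d_1-b-n}.
\]
Adding $\varphi_1^w$ to $E$ and subtracting $\varphi(X,\lambda_0)/\mathsf v$ from $\lambda$ lowers the order of the remainder by one. Asymptotic summation proves \eqref{eq:fact}.

Since $\{E_0,\Xi-\lambda_0\}=-\mathsf v'$ on the graph, the first step yields
\[
\lambda=\lambda_0+\frac{i\mathsf v'}{2\mathsf v}+\lambda_*,\qquad
\lambda_*=\frac{\mu^2}{\mathsf v}\,\frac{r_1r_2}{l_2}(X,\lambda_0)+\lambda_2,\qquad \lambda_2\in\Sigma^{b-2}.
\]
With $\rho=X^{1/a}$, the integral of $|\lambda_2|$ over $[X,\infty)$ is $O(\rho^{-1})$. That of $|\lambda_{2,t}-\lambda_{2,0}|$ is $O(\eta)$, because $\nu<1$. The first term of $\lambda_*$ is $O(\mu^2\rho^{1-d}/X)$, and it vanishes for $\rho\ge C/h$. Its integral is thus $O(\mu^2\ell_h)=O(\eta)$, and it is $O(\mu^2h^{d-1})$ if $\rho\asymp1/h$.

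Define $y_\gamma$ by \eqref{eq:y}, with a fixed cutoff in $1/2<X<1$. Then $(i)$ holds, and $(D_X-\lambda)y_\gamma=0$ for $X\ge1$.

After a dilation, the part of $y_\gamma$ in $X\asymp\rho^a$ is a WKB state with semiclassical parameter $1/\rho$, whose Lagrangian curve stays in the interior of $\Gamma_\gamma$. Summing over dyadic $\rho$ shows that $y_\gamma$ is bounded in $\Sc'_{\Gamma_\gamma}$. Write \eqref{eq:y} as $e^{\Phi_t}$. Then
\[
e^{\Phi_t}-e^{\Phi_0}=\int_0^1(\Phi_t-\Phi_0)\,e^{s\Phi_t+(1-s)\Phi_0}\,ds .
\]
The integrands are WKB states of the same kind, with amplitudes $O(\eta X^C)$. This proves the first part of $(ii)$. The second follows from it, from \eqref{eq:fact}, and from the identity $\bL w_\gamma={}^t\big(Ky_\gamma,\ \mu(1-L_2G)R_2y_\gamma\big)$.
\end{proof}

\begin{lemma}\label{L:struct}
$(i)$ If $u\in\Sc'$ and $\bL u\in\Sc$, then $u=v+\sum_\gamma\alpha_\gamma w_\gamma$ with unique $v\in\Sc$ and $\alpha_\gamma\in\Cc$.

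\noindent$(ii)$ For every $N$ there are $N'$ and $C$ such that $\|v\|_N\le C(\|\bL v\|_{N'}+\|v\|_0)$ for all $v\in\Sc$.
\end{lemma}

\begin{proof}
Call an expression in $u$ \emph{controlled} if it equals $B\bL u+Su$, where the symbols of $B$ and $S$ are bounded in some $S^s$ and in $S^{-\infty}$, respectively. Outside the cones $\Gamma_\gamma$ both $L_j$ are elliptic, so $\bL$ has a parametrix. Hence $Au$ is controlled when the symbol of $A$ is of order $-\infty$ near these cones.

Let $A$ be the left quantization of a symbol in $S^0$, supported in $\Gamma\cap\{X\ge2\}$ and equal to $1$ near $\Gamma_\gamma$. In $\Gamma$ we have $Ku_1=(\bL u)_1-\mu R_1G(\bL u)_2$, up to smoothing operators applied to $u$. By \eqref{eq:fact} and the previous paragraph,
\[
g:=(D_X-\lambda)Au_1=A(D_X-\lambda)u_1+[D_X-\lambda,A]u_1
\]
is controlled. If $\bL u\in\Sc$, then $g\in\Sc$, and integration gives
\[
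Au_1(X)=y_\gamma(X)\Big(\alpha_\gamma-i\int_X^\infty g/y_\gamma\Big),\qquad X\ge1 .
\]
On $X\geq 1$, the functions $y_\gamma^{\pm1}$ and their derivatives are polynomially bounded. Therefore $Au_1-\alpha_\gamma y_\gamma\in\Sc$. If $u\in\Sc$, then $\alpha_\gamma=0$ and $\|Au_1\|_N\le C\|g\|_{N'}$. Finally, $A(u_2-\mu Zu_1)$ is controlled. These facts, for all $\gamma$, prove both statements.
\end{proof}

For fixed $t$, the operator $\mu R_j$ maps $\Sc'$ to $\Sc$, because $\mu r_j$ has compact support. So $\bL u\in\Sc$ if and only if $L_ju_j\in\Sc$ for $j=1,2$. The leading behavior of \eqref{eq:y} at infinity does not involve the coupling, hence neither do the \emph{amplitudes} $\alpha_\gamma$ of such a $u$. Both lemmas also apply to the formal adjoint $\bL^*$, which has the same form as $\bL$.

\begin{lemma}[Boundary pairing]\label{L:green}
Let $u,u'\in\Sc'(\Rr;\Cc)$ satisfy $L_ju,L_ju'\in\Sc$, with amplitudes $\alpha_\gamma,\alpha_\gamma'$. Then
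\[
\langle L_ju,u'\rangle-\langle u,L_ju'\rangle
=i\sum_{\gamma\in\cG_j^\inc}\alpha_\gamma\overline{\alpha'_\gamma}-i\sum_{\gamma\in\cG_j^\out}\alpha_\gamma\overline{\alpha'_\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\zeta_\rho=\chi_0(X/\rho^a,\Xi/\rho^b)$. The left side is the limit of $i\langle i[L_j,\zeta_\rho^w]u,u'\rangle$ as $\rho\to\infty$. Schwartz functions, and pairs of distinct half-branches, do not contribute to the limit. The operator $i[L_j,\zeta_\rho^w]$ has principal symbol $H_{l_j}\zeta_\rho$. Applying it to the WKB state \eqref{eq:y}, we obtain
\[
\langle i[L_j,\zeta_\rho^w]y_\gamma,y_\gamma\rangle=\int(H_{l_j}\zeta_\rho)(X,\lambda_0(X))\frac{dX}{|\mathsf v(X)|}+o(1).
\]
Since $dX/|\mathsf v|$ is the time element of the flow, the integral equals $1$ if $\gamma$ is incoming and $-1$ if it is outgoing.
\end{proof}

\subsection{Existence and uniqueness}

For $\bullet\in\{\inc,\out\}$, define
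\[
\mathcal L_t^\bullet:\Sc\oplus\Cc^{\cG^\bullet}\to\Sc,\qquad
\mathcal L_t^\bullet(v,\alpha)=\bL_t\Big(v+\sum_{\gamma\in\cG^\bullet}\alpha_\gamma w_{\gamma,t}\Big).
\]

\begin{prop}\label{P:inv}
For $\eta$ small, $\mathcal L_t^\bullet$ is bijective, and for every $N$ there are $N'$ and $C$ with
\begin{equation}\label{eq:apriori}
\|v\|_N+|\alpha|\le C\|\mathcal L_t^\bullet(v,\alpha)\|_{N'} .
\end{equation}
Consequently, $\bL_tu=0$ has exactly one solution $u=v_t+\sum\alpha_{\gamma,t}w_{\gamma,t}$ with prescribed incoming amplitudes, and exactly one with prescribed outgoing amplitudes. For fixed data, $v_t=v_0+O(\eta)$ in $\Sc$ and $\alpha_t=\alpha_0+O(\eta)$.
\end{prop}

\begin{proof}
Suppose $\mathcal L_0^\bullet(v,\alpha)=0$. Lemma~\ref{L:green}, with $u=u'$ a component of this solution, gives $\alpha=0$. Then $v=0$ by Condition~\ref{C:qh}\,(c). So $\mathcal L_0^\bullet$ is injective.

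By Lemmas~\ref{L:WKB}\,$(ii)$ and \ref{L:struct}\,$(ii)$, it suffices to prove \eqref{eq:apriori} for $N=0$. If it failed, there would be $t_n$ with $\eta_n\to0$, and $(v_n,\alpha_n)$, such that
\[
\|v_n\|_0+|\alpha_n|=1,\qquad \|\mathcal L_{t_n}^\bullet(v_n,\alpha_n)\|_n\le1/n .
\]
The same two lemmas show that $v_n$ is bounded in $\Sc$. A subsequence of $(v_n,\alpha_n)$ thus converges in $\Sc\oplus\Cc^{\cG^\bullet}$. Its limit is a non-zero element of $\ker\mathcal L_0^\bullet$, which is impossible. The same argument applies to $\bL^*$.

By \eqref{eq:apriori}, the range of $\mathcal L_t^\bullet$ is closed. Let $u'\in\Sc'$ annihilate it. Then $\bL^*u'=0$, and $\langle\bL w_\gamma,u'\rangle=0$ for $\gamma\in\cG^\bullet$. The coupling terms cancel in $\langle\bL w_\gamma,u'\rangle-\langle w_\gamma,\bL^*u'\rangle$. So Lemma~\ref{L:green} shows that the amplitudes of $u'$ on $\cG^\bullet$ vanish. Now \eqref{eq:apriori}, for $\bL^*$ and the opposite orientation, gives $u'=0$. Surjectivity follows from the Hahn--Banach theorem.

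To prescribe the incoming amplitudes, we solve $\mathcal L_t^\out(v_t,\alpha_t^\out)=-\sum_{\cG^\inc}\alpha_\gamma\bL_tw_{\gamma,t}$. Lemma~\ref{L:WKB}\,$(ii)$ gives $\mathcal L_t^\out(v_t-v_0,\alpha_t^\out-\alpha_0^\out)=O(\eta)$ in $\Sc$, and \eqref{eq:apriori} applies. The outgoing case is the same.
\end{proof}

\subsection{The scattering matrix}

Let $S_t$ map the incoming amplitudes of a solution of $\bL_tu=0$ to its outgoing amplitudes. Then $S_t=S_0+O(\eta)$. For $\mu=0$ this matrix is block diagonal, and it is unitary by Lemma~\ref{L:green}.

For $\gamma\in\cG_j^\bullet$, let $e_\gamma$ be the solution of $(p_j^0)^we_\gamma=0$ whose amplitudes on $\cG_j^\bullet$ are $1$ on $\gamma$ and $0$ elsewhere.

\begin{prop}\label{P:S}
Let $\gamma\in\cG_j^\out$ and $\gamma'\in\cG^\inc$. Put $\omega_{\gamma\gamma'}=\langle e_{\gamma'},e_\gamma\rangle$, in the sense of \eqref{eq:pair}, if $\gamma'\in\cG_{3-j}^\inc$, and $\omega_{\gamma\gamma'}=0$ otherwise. Then
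\[
(S_{(h,\mu)})_{\gamma\gamma'}=(S_{(h,0)})_{\gamma\gamma'}-i\mu\,q_j(0)\,\omega_{\gamma\gamma'}+O(\mu^2\ell_h+\mu h^\nu).
\]
\end{prop}

\begin{proof}
Take $j=1$. Let $u=v+\sum\alpha_\sigma w_\sigma$ solve $\bL u=0$, with incoming amplitude $1$ on $\gamma'$ and $0$ elsewhere. Let $u'$ solve $L_1u'=0$, with outgoing amplitude $1$ on $\gamma$ and $0$ elsewhere. By unitarity, the incoming amplitudes of $u'$ are the conjugates of the entries in the row $\gamma$ of $S_{(h,0)}$. As $L_1u_1=-\mu R_1u_2$, Lemma~\ref{L:green} gives the exact identity
\begin{equation}\label{eq:exact}
(S_{(h,\mu)})_{\gamma\gamma'}=(S_{(h,0)})_{\gamma\gamma'}-i\mu\langle R_1u_2,u'\rangle .
\end{equation}
Split $u_2=u_2^{(1)}+u_2^{(2)}$, where
\[
u_2^{(1)}=\mu\sum_{\sigma\subset\Lambda_1}\alpha_\sigma Z_\sigma y_\sigma,\qquad
u_2^{(2)}=v_2+\sum_{\sigma\subset\Lambda_2}\alpha_\sigma y_\sigma .
\]

Let $\Gamma_i$ be the union of the cones attached to $\Lambda_i$. By Proposition~\ref{P:inv} and Lemma~\ref{L:WKB}, $u'=e_\gamma+O(\eta)$ in $\Sc'_{\Gamma_1}$. In the same way, $R_1u_2^{(2)}=q_1(0)e_{\gamma'}+O(\eta)$ in $\Sc'_{\Gamma_2}$ if $\gamma'\in\cG_2^\inc$, and $R_1u_2^{(2)}=O(\eta)$ otherwise. Hence
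\[
\langle R_1u_2^{(2)},u'\rangle=q_1(0)\,\omega_{\gamma\gamma'}+O(\eta).
\]

For $\sigma\subset\Lambda_1$, the parts of $y_\sigma$ and $u'$ in $\langle z\rangle\asymp\rho$ have $L^2$ norm $O(\rho^{(1-d_1)/2})$, by \eqref{eq:y}. The symbol of $R_1Z_\sigma$ is bounded in $S^{-d_2}$. It is also $O(h^{-1})$ in $S^{-d_2-1}$, because $h\langle z\rangle\le C$ on the support of $r_1$. Summing over dyadic $\rho\ge1$, we get
\[
|\langle R_1u_2^{(1)},u'\rangle|\le C\mu\sum_\rho\rho^{1-d}\min\big(1,(h\rho)^{-1}\big)\le C\mu\ell_h .
\]
Inserting the last two estimates in \eqref{eq:exact} proves the proposition.
\end{proof}

\section{Return to the original equation}\label{S:corr}

\subsection{Correspondence of the two problems}\label{S:transfer}

\begin{prop}\label{P:corr}
Under Condition~\ref{C:qh}, there is $\mu_0>0$ such that \eqref{eq:main} is well posed whenever $\mu\ell_h\le\mu_0$. For normalized solutions, $T=S_{(h,\mu)}+O(h+\mu^2h^{d-1})$.
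\end{prop}

\begin{proof}
Take $\Omega$ with closure in the interior of $\{\chi=1\}$, and identify functions of $x$ and of $X$ by \eqref{eq:scale}. A family which is polynomially bounded in $\Sc(\Rr_X)$, with an exponent independent of the seminorm, vanishes m.l.\ away from $(x,\xi)=0$. By Lemma~\ref{L:WKB}, $w_\gamma$ is therefore a solution of \eqref{eq:main} on $\Omega\setminus\{0\}$, carried by $\gamma$. It is normalized, since $\mu^2h^{d-1}=\varepsilon^2/h$.

\emph{Existence.} Let $u=v+\sum\alpha_\gamma w_\gamma$ be the solution of Proposition~\ref{P:inv} with the given incoming amplitudes. Apply a semiclassical cutoff with compactly supported symbol equal to $1$ on $\Omega$. The result is a tempered solution of \eqref{eq:main}, equal to $\alpha_\gamma w_\gamma$ on each $\gamma$.

\emph{Uniqueness.} Let $u$ be a tempered solution with zero incoming data, and let $\alpha_\gamma$ be its outgoing coefficients, which are polynomially bounded. Put $w=\sum_{\cG^\out}\alpha_\gamma w_\gamma$. By Section~\ref{S:away}, $u-w\equiv0$ m.l.\ on $\Omega\setminus\{0\}$. Let $A=\zeta^w(x,hD)$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $0$, and put $v=A(u-w)\in\Sc$. Then
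\[
\mathcal L_t^\out(v,\alpha)=A\bL u+[\bL,A](u-w)+(1-A)\bL w=O(h^\infty)\quad\text{in }\Sc .
\]
By \eqref{eq:apriori}, both $v$ and $\alpha$ are $O(h^\infty)$. Hence $u\equiv0$ m.l.\ on $\Omega$.

For this choice of the $w_\gamma$ we thus have $T=S_{(h,\mu)}+O(h^\infty)$. Any other normalized choice multiplies each $w_\gamma$ by a constant $1+O(h+\mu^2h^{d-1})$.
\end{proof}

Together with Proposition~\ref{P:class} and Lemma~\ref{L:table}, this proves Theorem~\ref{T:WP}\,$(i)$.

\subsection{Computation of the coefficients}\label{S:comp}

\begin{proof}[Proof of Theorem~\ref{T:CF}]
Since $P_2=hD+O(h^2)$ near $0$, the second block of $S_{(h,0)}$ is $1+O(h)$, and $e_\gamma=1$ on both half-branches of $\Lambda_2$. Moreover, the pairing $\langle e,1\rangle$ of \eqref{eq:pair} is the limit of $\int\zeta(X/\rho)e(X)\,dX$ as $\rho\to\infty$, for any cutoff $\zeta$ equal to $1$ near $0$. Propositions~\ref{P:S} and \ref{P:corr}, with $\nu=\kappa$, now give \eqref{eq:CF}. The statement on $T_1$ follows from $S_{(h,0)}=S_0+O(h^\kappa)$.

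Equip the kernel of $(p_1^0)^w$ in $\Sc'$ with the \emph{flux norm}, that is, the Euclidean norm of the incoming amplitudes. By Lemma~\ref{L:green}, this is also the norm of the outgoing amplitudes. So $|\omega_1|$ and $|\omega_2|$ both equal the norm of the functional $e\mapsto\int e\,dX$.

Write $p_1^0(X,\Xi)=\pm B\,\hat p(X/s,s\Xi)$, where $\hat p$ has coefficients $\pm1$, $s=|c'/c|^{1/(m+k-l)}$ and $B=|c|s^m$. The map $\hat e\mapsto(Bs)^{-1/2}\hat e(X/s)$ preserves the flux norm and multiplies the integral by $(s/B)^{1/2}$. This proves \eqref{eq:omega}, with $W$ the value for $|c|=|c'|=1$. We compute it row by row.

In the first row the kernel is spanned by $\exp(\pm iX^{m+1}/(m+1))$. In the third row, the restrictions of $|X|^{-1/2}\exp(\pm iX^m/m)$ to the two half-lines form an orthonormal basis. Both values of $W$ follow from
\[
\int_0^\infty X^{s-1}e^{iX^n/n}\,dX=n^{s/n-1}\,\Gamma(s/n)\,e^{i\pi s/2n},\qquad 0<s<n .
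\]

For the other rows consider $-y''=Y^ny$. Put $\tau=1/(n+2)$ and $\zeta=2\tau|Y|^{(n+2)/2}$. If $n$ is odd, the tempered solutions are the multiples of
\begin{equation}\label{eq:odd}
y=\frac{\sqrt{\pi\tau/2}}{\cos(\pi\tau/2)}\,|Y|^{1/2}\times
\begin{cases}J_\tau(\zeta)+J_{-\tau}(\zeta)&(Y>0),\\ \frac2\pi\sin(\pi\tau)K_\tau(\zeta)&(Y<0).\end{cases}
\end{equation}
If $n$ is even, an orthogonal basis consists of an odd solution and of
\begin{equation}\label{eq:even}
y=\sqrt{\pi\tau}\,|Y|^{1/2}J_{-\tau}(\zeta).
\end{equation}
Here the waves \eqref{eq:wave} are $(2|Y|^{n/2})^{-1/2}e^{\pm i\zeta}$. The large argument asymptotics of $J_{\pm\tau}$ show that \eqref{eq:odd} and \eqref{eq:even} have flux norm $1$.

In the second row, $y$ is the Fourier transform of $e$, with $n=k$ and $\tau=\kappa$, so that $\int e\,dX=\sqrt{2\pi}\,y(0)$. At $Y=0$, the function $|Y|^{1/2}J_{-\tau}(\zeta)$ equals $\tau^{-\tau}/\Gamma(1-\tau)$, and $|Y|^{1/2}J_\tau(\zeta)$ vanishes. This gives $W$.

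In the fourth row, $e$ is \eqref{eq:odd} with $n=3$, up to a reflection and a phase. We have $|Y|^{1/2}d|Y|=(\zeta/2\tau)^{3\tau-1}d\zeta$. By \cite[10.22.43, 10.43.19]{DLMF}, the integrals of $\zeta^{3\tau-1}J_\tau$, $\zeta^{3\tau-1}J_{-\tau}$ and $\zeta^{3\tau-1}K_\tau$ over $(0,\infty)$ are
\begin{equation}\label{eq:mellin}
2^{3\tau-1}\frac{\Gamma(2\tau)}{\Gamma(1-\tau)},\qquad
2^{3\tau-1}\frac{\Gamma(\tau)}{\Gamma(1-2\tau)},\qquad
2^{3\tau-2}\,\Gamma(\tau)\Gamma(2\tau).
\end{equation}
With Euler's reflection formula we find
\[
\int y\,dY=\sqrt{8/\pi}\;\tau^{3/2-3\tau}\,\Gamma(\tau)\Gamma(2\tau)\sin(\pi\tau)\cos(\pi\tau/2),
\]
and $\tau=1/5$ gives the last value of $W$.
\end{proof}

The example of Remark~\ref{R:border} satisfies Condition~\ref{C:qh} with $(a,b)=(1/3,2/3)$ and $d=2$, by the proof of Lemma~\ref{L:table}. Write its coupling as $\varepsilon=\mu h$, $q_j=1$, with $\mu$ a small constant. By \eqref{eq:mellin}, the solution \eqref{eq:even} with $n=4$ has non-zero integral. So Propositions~\ref{P:S} and \ref{P:corr} show that the off-diagonal blocks of $T$ have size $\asymp\mu$ as $h\to0$.

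\section{Failure of uniqueness}\label{S:fail}

We construct a WKB solution along one outgoing half-branch, which becomes $O(h^\infty)$ as one approaches the origin before the WKB expansion breaks down. In the next lemma, $x$ has weight $1$ and $\xi$ has weight $\sigma>0$.

\begin{lemma}\label{L:fail}
Assume Condition~\ref{C:iso} and \eqref{eq:egorov}. Suppose that $p_j$ has weighted order $\ge M_j$, where $0<M_j\le2(1+\sigma)$, and put $M=M_1+M_2$. Let $\gamma=\{\xi=\psi(x),\ x>0\}$ be a half-branch with $\psi=O(x^\sigma)$, on which $|\partial_\xi f|\asymp x^\beta$ with $\beta>1$. Put $\beta_*=\beta-M+2\sigma$, and assume that
\begin{equation}\label{eq:range}
1<2\theta<\frac{\beta+\beta_*}{1+\beta_*}.
\end{equation}
Let $\varepsilon=h^\theta$, $q_1=1$ and $q_2=-i\operatorname{sgn}(\partial_\xi f|_\gamma)$. Then \eqref{eq:main} has a tempered solution which vanishes m.l.\ on $\Omega\setminus\overline\gamma$ but not on $\gamma$.
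\end{lemma}

\begin{proof}
Constant couplings are unchanged by the conjugation of Section~\ref{S:semi}. Setting $u_2=-\varepsilon^{-1}P_1u_1$, we must solve
\begin{equation}\label{eq:scalar}
(P_2P_1-q_2\varepsilon^2)u_1\equiv0 .
\end{equation}

\underline{Step 1: scales.}
Since $\partial_\xi f$ has weighted order $\ge M-\sigma$, we have $\beta_*\ge\sigma$. The second inequality of \eqref{eq:range} allows us to choose $\tau$ with
\[
\frac{2\theta-1}{\beta-1}<\tau<\min\Big(\frac1{1+\beta_*},\frac{2\theta}{\beta+\beta_*}\Big).
\]
Fix a small $x_0>0$ and let $I=[h^\tau,x_0]$. For some $\delta>0$,
\begin{equation}\label{eq:small}
\varpi(x):=\varepsilon^2x^{-\beta}+hx^{-1}\le2h^\delta x^{\beta_*}\quad\text{on }I .
\end{equation}

Let $\cC$ be the algebra of $h$-dependent functions on $I$ all of whose derivatives $(x\partial_x)^n$ are uniformly bounded. By Section~\ref{S:away}, $\psi$ is a smooth function of some root $x^{1/n}$, so $\psi\in x^\sigma\cC$. If $\gamma\subset\Lambda_j$, then $\partial_\xi f=p_{3-j}\,\partial_\xi p_j$ on $\gamma$. Both factors are smooth and non-flat in $x^{1/n}$. Each is thus a power of $x$ times an invertible element of $\cC$. It follows that
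\begin{equation}\label{eq:bracket}
\{p_j,p_{3-j}\}|_\gamma=\partial_\xi p_j|_\gamma\,\big(p_{3-j}|_\gamma\big)'\in x^{\beta-1}\cC .
\end{equation}

\underline{Step 2: conjugation.}
Let $\phi(x)=\int_0^x\psi$. Let $A\in C_c^\infty(I)$ satisfy
\begin{equation}\label{eq:amp}
|(hD)^kA|\le C_kh^{-C}(h^\delta x^{\beta_*})^k,\qquad k\ge0,
\end{equation}
with $C$ independent of $k$. Split $A$ into dyadic pieces supported in $x\asymp\rho$, and put $x=\rho y$, $\xi=\rho^\sigma\zeta$. The new semiclassical parameter is $h_\rho=h\rho^{-1-\sigma}=O(h^\delta)$.

Since $M_j\le2(1+\sigma)$, the operator $\rho^{-M_j}P_j$ has Weyl symbol
\[
\rho^{-M_j}p_j(\rho y,\rho^\sigma\zeta)+O(h_\rho^2).
\]
This is bounded, uniformly in $\rho$, in a symbol class with a fixed polynomial order function. The phases $\rho^{-1-\sigma}\phi(\rho y)$ are bounded in $C^\infty$ for $y\asymp1$. Hence, on each piece, $\rho^{-M}e^{-i\phi/h}P_2P_1e^{i\phi/h}$ acts as an $h_\rho$-pseudodifferential operator with uniformly bounded symbol.

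Expand its left symbol in powers of $\zeta$ at $\zeta=0$. By \eqref{eq:amp} and $\beta_*\ge\sigma$, each factor $h_\rho D_y$ gains $h^\delta$. Summing the $O(\log(1/h))$ pieces, we obtain an asymptotic expansion in $L^2$:
\begin{equation}\label{eq:expand}
e^{-i\phi/h}P_2P_1(e^{i\phi/h}A)\sim\sum_{k\ge0}c_k\,(hD)^kA,\qquad c_k\in x^{M-k\sigma}\cC .
\end{equation}
As $f|_\gamma=0$, the usual eikonal and transport terms give
\begin{align*}
c_0&\in\frac h{2i}\Big(\big(\partial_\xi f|_\gamma\big)'+\{p_2,p_1\}|_\gamma\Big)+h^2x^{M-2-2\sigma}\cC,\\
c_1&\in\partial_\xi f|_\gamma+h\,x^{M-1-2\sigma}\cC .
\end{align*}
Now use $M-2\sigma=\beta-\beta_*$, $\beta_*\ge\sigma$, \eqref{eq:small} and \eqref{eq:bracket}. We find
\begin{equation}\label{eq:coeff}
\frac{c_1}{\partial_\xi f|_\gamma}\in1+h^\delta\cC,\qquad
\frac{c_0}{c_1}\in\frac hx\,\cC,\qquad
\frac{c_k}{c_1}\in x^{-(k-1)\beta_*}\cC\quad(k\ge2).
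\end{equation}

\underline{Step 3: the Riccati equation.}
Put $A_0(x)=\exp\big(-\frac ih\int_x^{x_0}\lambda\big)$. The formal equation $\sum c_k(hD)^kA_0=q_2\varepsilon^2A_0$ reads
\begin{equation}\label{eq:riccati}
\lambda=\frac{q_2\varepsilon^2-c_0}{c_1}-\sum_{k\ge2}\frac{c_k}{c_1}\,(hD+\lambda)^{k-1}\lambda .
\end{equation}
The first term on the right lies in $\varpi\cC$. If $\lambda\in\varpi\cC$, each factor $hD+\lambda$ gains $h^\delta x^{\beta_*}$, by \eqref{eq:small}. By \eqref{eq:coeff}, the $k$-th term of the sum then lies in $h^{(k-1)\delta}\varpi\cC$. If $\lambda$ is changed by an element of $h^{n\delta}\varpi\cC$, that term changes by an element of $h^{(n+k-1)\delta}\varpi\cC$.

Iteration and Borel summation therefore give a solution $\lambda\in\varpi\cC$ of \eqref{eq:riccati} modulo $O(h^\infty)$, and
\[
\lambda=\frac{q_2\varepsilon^2}{\partial_\xi f|_\gamma}+O\big(hx^{-1}+h^\delta\varepsilon^2x^{-\beta}\big).
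\]
By the choice of $q_2$, we have $\operatorname{Im}\lambda\le-C^{-1}\varepsilon^2x^{-\beta}+Chx^{-1}$. Hence
\[
|A_0(x)|\le Cx^{-C}\exp\big(-C^{-1}h^{2\theta-1}x^{1-\beta}\big)\quad\text{on }I .
\]
Since $\tau(\beta-1)>2\theta-1$, the function $A_0$ and all its derivatives are $O(h^\infty)$ for $x\le3h^\tau$.

\underline{Step 4: conclusion.}
Obtain $A$ by cutting $A_0$ off smoothly in $2h^\tau<x<3h^\tau$ and in $x_0/2<x<2x_0/3$. Then \eqref{eq:amp} holds, and $u_1=e^{i\phi/h}A$ is tempered. By \eqref{eq:expand} and \eqref{eq:riccati}, it solves \eqref{eq:scalar} m.l.\ on $\{x<x_0/2\}$. It vanishes m.l.\ outside $\overline\gamma$ by non-stationary phase, because each integration by parts gains $h^\delta$.

On compact subsets of $(0,x_0/2)$ we have $\lambda=O(h)$. There $A$ is bounded with all its derivatives, and $|A|$ is bounded from below. So $u_1$ does not vanish m.l.\ on $\gamma$.
\end{proof}

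\begin{proof}[Proof of Theorem~\ref{T:WP}\,$(ii)$]
The range of $\theta$ is empty for the type $A_1$, so let $m\ge2$. In the coordinates \eqref{eq:nf}, take the outgoing half-branch $\gamma=\{\xi=0,\ x>0\}$, with $\sigma=b/a$ and $M_j=d_j/a$. Then $\beta=m=M-\sigma$ and $\beta_*=\sigma$. The upper bound in \eqref{eq:range} is $M/(1+\sigma)=d=2(1-\kappa)$. Lemma~\ref{L:fail} gives a non-trivial solution with zero incoming data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WP}\,$(iii)$]
By Proposition~\ref{P:class}, there are coordinates and weights $(a,b)$ for which $f$ has weighted order $d\ge2$. For the last assertion we choose them with $d>2$. If $d_j>0$ is the weighted order of $p_j$, then $d=d_1+d_2$.

Let $\gamma$ be an outgoing half-branch. Comparing the vanishing orders of $x$ and $\xi$ along its parametrization, we see that $|\xi|^{1/b}=O(|x|^{1/a})$ or $|x|^{1/a}=O(|\xi|^{1/b})$ on $\gamma$. After a rotation by a multiple of $\pi/2$, we may assume that $\gamma=\{\xi=\psi(x),\ x>0\}$, with $\psi=O(x^\sigma)$ and $\sigma=b/a$. On $\gamma$ we have $\partial_xf=-\psi'\partial_\xi f$. So \eqref{eq:loj} shows that $|\partial_\xi f|\asymp x^\beta$ for a finite $\beta$.

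Take $M_j=\min(d_j,2)/a$. Then $M\ge2(1+\sigma)$, with strict inequality if $d>2$. Therefore $\beta\ge M-\sigma>1$, and
\[
\frac{\beta+\beta_*}{1+\beta_*}=2+\frac{M-2(1+\sigma)}{1+\beta_*}\ge2,
\]
again with strict inequality if $d>2$. Lemma~\ref{L:fail} thus applies for every $\theta\in(1/2,1)$, and also for $\theta=1$ when $d>2$.
\end{proof}

\end{document}
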